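\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[a4paper,margin=2.9cm]{geometry}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\env}{\nabla^{\mathrm{env}}}
\newcommand{\e}{\mathbf e}
\newcommand{\Q}{\mathbf Q}
\newcommand{\W}{\mathbf W}
\newcommand{\Gibp}{\mathcal G_{ibp}^{gc}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[A Short Proof of an Invariance Principle]{A Short Proof of the Invariance Principle for the Tagged Particle Process with Singular Interaction Potential}
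\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a tagged particle among infinitely many Brownian particles with a pair interaction. Conrad, Fattler and Grothaus showed that in a pure phase its diffusively rescaled path converges to a Brownian motion, weakly in measure with respect to the initial environment. We give a short proof under the same assumptions, which admit singular potentials of infinite range. Finite dimensional distributions are identified by a weak limit in the resolvent equation of the coupled dynamics. Tightness comes from a weighted $L^2$-estimate. The required irreducibility is obtained by inserting one particle and moving it to infinity. The proof uses no stochastic calculus, no martingale limit theorem, no ergodic theorem and no separately constructed environment process.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 7.5]{CFG11}, Conrad, Fattler and Grothaus obtained an invariance principle for a tagged particle in an infinite system with a pair potential $\phi$, for instance of Lennard-Jones type. Formally, the particles move in $\R^d$ according to
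$$
dx^i_t=-\sum_{j\neq i}\nabla\phi(x^i_t-x^j_t)\,dt+\sqrt2\,dB^i_t,\qquad i\in\N\cup\{0\}.
$$
The tagged particle is $\xi_t=x^0_t$, and its environment is the configuration $\gamma_t=\{x^i_t-x^0_t\,|\,i\in\N\}$. Rigorously, the \emph{coupled process} $(\xi_t,\gamma_t)_{t\geq0}$ is defined in \cite{FaGr08} through a Dirichlet form on $L^2(d\xi\otimes\mu)$, where $\mu$ is a Gibbs measure. The theorem says that $(\eps\xi_{\eps^{-2}t})_{t\geq0}$ converges to a Brownian motion with constant diffusion matrix if $\mu$ is a pure phase.

Smooth potentials were considered earlier in \cite{GP85} and \cite{DeM89}. For singular potentials we know of two proofs. Both follow Kipnis and Varadhan \cite{KV86} in studying the displacement through the reversible environment process, which has a Dirichlet form of its own. Osada \cite{Os98} develops a general invariance principle for this purpose within the theory of Dirichlet forms; see \cite{Os16} for a later account. The authors of \cite{CFG11} apply the general theorem of \cite{DeM89}. To do so, they identify $(\gamma_t)_{t\geq0}$ with the environment process by an essential m-dissipativity result, reconstruct $\xi_t-\xi_0$ from the environment as a limit of stochastic integrals, and prove ergodicity.

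Here we work with the coupled form alone, so that the identification, the reconstruction and the general theorem all become unnecessary. After rescaling, the derivatives in $\gamma$ carry a factor $\eps^{-1}$. Hence weak limits of the resolvents do not depend on $\gamma$, and two choices of test function show that they solve an equation with constant coefficients. The resulting convergence of semigroups takes place in $L^2(d\xi\otimes\mu)$, which gives convergence in $\mu$-measure directly.

Several of the ideas are borrowed. The weak limit argument adapts the method of stochastic homogenization from \cite{PV81}, in the form known as two-scale convergence in the mean \cite{BMW94} or stochastic unfolding \cite{HNV18}. The weighted estimate is Davies' method \cite{Da87}. Irreducibility is derived from extremality, for canonical Gibbs measures, in \cite{AKR98}. Rewriting the gradient form in terms of one inserted particle is a standard device, see e.g.~\cite{KLR03}. The use of the one-dimensional Sobolev embedding to bound the interaction along segments is taken from \cite[Section 6]{CFG11}.

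The steps of the proof are the following:
\begin{itemize}
\item The law of the displacement does not depend on the initial position and has sub-Gaussian increments, see Lemmas \ref{lem:shift} and \ref{lem:tight}.
\item In a pure phase, functions of the environment with zero energy are constant, see Theorem \ref{thm:irr}.
\item The rescaled semigroups converge to a heat semigroup, see Theorem \ref{thm:semigroups}.
\item These facts imply the invariance principle, see Theorem \ref{thm:main}.
\end{itemize}
Apart from the definition of the process and textbook analysis and probability, we use two classical facts on Gibbs measures. They are stated as (GNZ) and (RB) below.

\section{Conditions on the potential and the reference measure}\label{sec:conditions}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$. For $\gamma\in\Gamma$ we write $\langle f,\gamma\rangle:=\sum_{x\in\gamma}f(x)$ and $\gamma\cup x:=\gamma\cup\{x\}$, and $n_r(\gamma)$ is the number of points of $\gamma$ in $r+[-\frac12,\frac12)^d$, $r\in\Z^d$. We fix $z>0$, $p\in(d,\infty)\cap[2,\infty)$ and an even measurable $\phi:\R^d\to\R\cup\{\infty\}$ which satisfies the conditions of \cite{CFG11}:
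\begin{itemize}
\item[(SS)] For some $A>0$, $B\geq0$ and all finite $\gamma$ we have $\sum_{\{x,y\}\subset\gamma}\phi(x-y)\geq\sum_r\big(An_r(\gamma)^2-Bn_r(\gamma)\big)$.
\item[(LR)] $\phi(x)\geq-a(|x|)$ for a decreasing $a:[0,\infty)\to[0,\infty)$ with $\int_0^\infty a(t)t^{d-1}dt<\infty$.
\item[(I)] $\chi:=1-e^{-\phi}\in L^1(\R^d)$.
\item[(DL$^p$)] The weak gradients of $e^{-\phi}$ on $\R^d$ and of $\phi$ on $\R^d\setminus\{0\}$ exist, and $\nabla\phi$ lies in $L^1(e^{-\phi}dx)\cap L^p(e^{-\phi}dx)$.
\end{itemize}
In particular, $\phi$ is bounded below and a.e.~finite. Since $\nabla\chi=e^{-\phi}\nabla\phi$, and $|\log(1-s)|\leq2|s|$ for $|s|\leq\frac12$, we have
\begin{equation}\label{eq:chi}
\chi\in W^{1,1}(\R^d)\qquad\text{and}\qquad 1\wedge|\phi|\leq2|\chi|.
\end{equation}

Let $\mathcal D:=C_0^\infty(\R^d)$. By $\F$ we denote the algebra of cylinder functions $F=g(\langle f_1,\cdot\rangle,\dots,\langle f_N,\cdot\rangle)$ with $g\in C_b^\infty(\R^N)$ and $f_i\in\mathcal D$. The gradients with respect to a particle $x\in\gamma$ and to a shift of all particles are
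$$
\nabla_xF(\gamma):=\sum_{i=1}^N\partial_ig(\langle f_1,\gamma\rangle,\dots,\langle f_N,\gamma\rangle)\nabla f_i(x),\qquad \nabla^\Gamma_\gamma F(\gamma):=\sum_{x\in\gamma}\nabla_xF(\gamma).
$$

By a Gibbs measure we mean a grand canonical Gibbs measure for $\phi$ with intensity measure $ze^{-\phi}dx$. It is \emph{tempered} if $\sup_{N\in\N}N^{-d}\sum_{|r|\leq N}n_r^2<\infty$ almost surely. Set
$$
\rho(x,\gamma):=z\exp\Big(-\phi(x)-\sum_{y\in\gamma}\phi(x-y)\Big)
$$
if the sum converges absolutely, and $\rho(x,\gamma):=0$ otherwise. The two facts we need are the Georgii--Nguyen--Zessin equation \cite[Theorem 2]{NZ79} and the Ruelle bound \cite[Corollary 5.3]{Rue70}; for the latter with a bounded non-constant intensity see also \cite[Remark 2.2(i)]{CK11}.
\begin{itemize}
\item[(GNZ)] A probability measure $\mu$ on $\Gamma$ is Gibbs if and only if for all measurable $H\geq0$
$$
\int_\Gamma\sum_{x\in\gamma}H(x,\gamma)\,d\mu(\gamma)=\int_\Gamma\int_{\R^d}H(x,\gamma\cup x)\rho(x,\gamma)\,dx\,d\mu(\gamma).
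$$
\item[(RB)] Each correlation function of a tempered Gibbs measure $\mu$, taken with respect to $ze^{-\phi}dx$, is bounded.
\end{itemize}
We use (RB) in orders one and two. It gives $\langle|\nabla\phi|,\cdot\rangle\in L^1(\mu)$ and a constant $C$ such that
\begin{equation}\label{eq:moments}
\int_\Gamma\langle f,\cdot\rangle\,d\mu\leq C\int_{\R^d}f\,dx,\qquad\|\langle1_\Lambda,\cdot\rangle\|_{L^2(\mu)}\leq C
\end{equation}
for all measurable $f\geq0$ and all unit cubes $\Lambda$.

Finally, $\Gibp$ is the convex set of tempered Gibbs measures $\mu$ with
\begin{equation}\label{eq:ibp}
\int_\Gamma\nabla^\Gamma_\gamma F\,d\mu=\int_\Gamma\langle\nabla\phi,\cdot\rangle F\,d\mu\qquad\text{for all }F\in\F.
\end{equation}
By the product rule, this is the set denoted by $\Gibp(\Phi_\phi,z\sigma_\phi)$ in \cite{CFG11}. Its extremal points, the pure phases, form the set $\operatorname{ex}\Gibp$. From now on we fix $\mu\in\Gibp$.

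\section{The coupled process and its rescaling}\label{sec:process}

Let $\mathcal H$ be the Hilbert space of pairs $V=(V',V'')$ of measurable $\R^d$-valued functions with
$$
\|V\|_{\mathcal H}^2:=\int_\Gamma\Big(\sum_{x\in\gamma}|V'(x,\gamma)|^2+|V''(\gamma)|^2\Big)d\mu(\gamma)<\infty.
$$
It contains $\env F:=(\nabla_xF,\nabla_\gamma^\Gamma F)$ for $F\in\F$, and $\e_j:=(0,e_j)$, where $e_1,\dots,e_d$ is the standard basis of $\R^d$. Put $\hat\mu:=d\xi\otimes\mu$. We regard $L^2(\R^d)$ as the subspace of $L^2(\hat\mu)$ of functions not depending on $\gamma$. For $u,v$ in the algebraic tensor product $\mathcal C:=\mathcal D\otimes\F$ and $\eps>0$ define
$$
\nabla^\eps u:=\eps^{-1}\env u-\sum_{j=1}^d(\partial_ju)\,\e_j\in L^2(\R^d;\mathcal H),\qquad\E_\eps(u,v):=(\nabla^\eps u,\nabla^\eps v),
$$
where $\env$ acts on $\gamma$ and $\partial_j$ on $\xi$. Unlabelled norms and inner products are those of $L^2(\hat\mu)$ or $L^2(\R^d;\mathcal H)$.

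The form $\E_1$ is the coupled form of \cite{FaGr08}, \cite{CFG11}. Its closure is a symmetric Dirichlet form on $L^2(\hat\mu)$, whose semigroup we denote by $(T_t)_{t\geq0}$. The \emph{coupled process} is the associated conservative diffusion. That is, it is a Markov process $(\xi_t,\gamma_t)_{t\geq0}$ with continuous paths and infinite lifetime, starting in $(\xi,\gamma)$ under $\mathbf P_{(\xi,\gamma)}$, such that $\mathbf E_{(\xi,\gamma)}[u(\xi_t,\gamma_t)]=T_tu(\xi,\gamma)$ $\hat\mu$-a.e.~for $u\in L^2(\hat\mu)$.

\begin{remark}
This process is the object of the theorem, and we take it as given. It is constructed in \cite{FaGr08}; see \cite[Section 3]{CFG11} for the present conditions. We use only the defining properties just listed. For $d=1$ the environment may have multiple points, which plays no role below.
\end{remark}

Let $\Omega:=C([0,\infty);\R^d)$, with the topology of locally uniform convergence. A \emph{product function} is a function $\Phi(\omega)=f_1(\omega_{t_1})\cdots f_m(\omega_{t_m})$ on $\Omega$ with $f_j\in\mathcal D$ and $0\leq t_1\leq\dots\leq t_m$.

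Set $U_\eps u(\xi,\gamma):=u(\eps\xi,\gamma)$. The unitary operator $\eps^{d/2}U_\eps$ maps $\mathcal C$ onto itself, and $\E_\eps(u,u)=\eps^{d-2}\E_1(U_\eps u,U_\eps u)$. So the closure of $\E_\eps$, denoted by the same symbol, has the semigroup $T^\eps_t=U_\eps^{-1}T_{\eps^{-2}t}U_\eps$. For $X^\eps:=(\eps\xi_{\eps^{-2}t})_{t\geq0}$ and a product function $\Phi$, the Markov property gives
\begin{equation}\label{eq:fdd}
\mathbf E_{(\xi/\eps,\gamma)}[\Phi(X^\eps)]=T^\eps_{t_1}\big(f_1T^\eps_{t_2-t_1}(f_2\cdots T^\eps_{t_m-t_{m-1}}f_m)\big)(\xi,\gamma)\qquad\hat\mu\text{-a.e.}
\end{equation}

\section{The displacement of the tagged particle}\label{sec:displacement}

\begin{lemma}\label{lem:shift}
There is a probability kernel $(\Q_\gamma)_{\gamma\in\Gamma}$ on $\Omega$ such that, for $\hat\mu$-a.e.~$(\xi,\gamma)$, the law of $(\xi_t-\xi_0)_{t\geq0}$ under $\mathbf P_{(\xi,\gamma)}$ is $\Q_\gamma$.
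\end{lemma}

\begin{proof}
Denote this law by $\Q_{\xi,\gamma}$ and fix $b\in\R^d$. The unitary shift $u\mapsto u(\cdot+b,\cdot)$ preserves $\mathcal C$ and $\E_1$, hence it commutes with $T_t$. By \eqref{eq:fdd},
$$
\mathbf E_{(\xi+b,\gamma)}[\Phi(X^1)]=\mathbf E_{(\xi,\gamma)}[\Phi(b+X^1)]\qquad\hat\mu\text{-a.e.}
$$
for each product function $\Phi$. Countably many such functions determine a law on $\Omega$, so $\Q_{\xi+b,\gamma}=\Q_{\xi,\gamma}$ a.e. By Fubini's theorem $\Q_{\xi',\gamma}=\Q_{\xi,\gamma}$ for a.e.~$(\xi',\xi,\gamma)$, and we may take $\Q_\gamma:=\int_{[0,1]^d}\Q_{\xi',\gamma}\,d\xi'$.
\end{proof}

Let $\Q^\eps_\gamma$ be the image of $\Q_\gamma$ under $\omega\mapsto(\eps\omega_{\eps^{-2}t})_{t\geq0}$, and let $\Q^\eps:=\int_\Gamma\Q^\eps_\gamma\,d\mu(\gamma)$. Integrals over $\Omega$ are written as $\Q^\eps[\,\cdot\,]$ etc.

\begin{lemma}\label{lem:tight}
For $k\in\R^d$, $s\geq0$ and $t,\eps>0$ we have
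\begin{equation}\label{eq:gauss}
\Q^\eps\big[e^{k\cdot(\omega_{s+t}-\omega_s)}\big]\leq e^{|k|^2t}.
\end{equation}
Consequently, $(\Q^\eps)_{\eps>0}$ is tight on $\Omega$.
\end{lemma}

\begin{proof}
By scaling it suffices to prove \eqref{eq:gauss} for $\eps=1$. Let $\Lambda=[-m,m]^d$ and choose a bounded smooth $w:\R^d\to\R$ with $w(\xi)=k\cdot\xi$ on $\Lambda$ and $|\nabla w|\leq|k|$. For $u\in\mathcal C$ we have $e^{\pm w}u\in\mathcal C$ and
$$
\nabla^1(e^{\pm w}u)=e^{\pm w}\Big(\nabla^1u\mp u\sum_j(\partial_jw)\e_j\Big).
$$
Thus multiplication by $e^{\pm w}$ is continuous in the form norm, and on the whole form domain
$$
\E_1(e^wu,e^{-w}u)=\E_1(u,u)-\big\||\nabla w|u\big\|^2\geq-|k|^2\|u\|^2.
$$
For $u_t:=e^{-w}T_t(e^w1_\Lambda)$ this gives $\frac{d}{dt}\|u_t\|^2=-2\E_1(e^wu_t,e^{-w}u_t)\leq2|k|^2\|u_t\|^2$, $t>0$. Hence $\|u_t\|\leq e^{|k|^2t}|\Lambda|^{1/2}$, where $|\Lambda|$ is the volume. With $Y:=\omega_{s+t}-\omega_s$, Lemma \ref{lem:shift} and the Markov property yield
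\begin{align*}
\Q^1\big[|\Lambda\cap(\Lambda-Y)|\,e^{k\cdot Y}\big]&=\int\mathbf E_{(\xi,\gamma)}\big[(e^{-w}1_\Lambda)(\xi_s)\,(e^w1_\Lambda)(\xi_{s+t})\big]\,d\hat\mu\\
&=\int T_s(1_\Lambda u_t)\,d\hat\mu\leq\int1_\Lambda u_t\,d\hat\mu\leq e^{|k|^2t}|\Lambda|.
\end{align*}
The first inequality holds because $T_s$ is symmetric and sub-Markovian. Divide by $|\Lambda|$ and let $m\to\infty$. Fatou's lemma gives \eqref{eq:gauss}.

Now take $k=\pm t^{-1/2}e_j$ and use $y^4\leq24\cosh y$. This bounds the fourth moment of each coordinate of $Y$ under $\Q^\eps$ by $24e\,t^2$. Since $\omega_0=0$ a.s., tightness follows from Kolmogorov's criterion.
\end{proof}

\section{Irreducibility in a pure phase}\label{sec:irr}

We first show that the weight $\rho$ does not disconnect $\R^d$ and does not degenerate at infinity.

\begin{lemma}\label{lem:rho}
Let $d\geq2$ or let $\phi$ be bounded.
\begin{enumerate}
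\item The following holds for $\mu$-a.e.~$\gamma$. If smooth functions $g_n:\R^d\to[0,1]$ converge a.e.~to $g$, and $\sum_n\int_\Lambda|\nabla g_n|^2\rho(\cdot,\gamma)\,dx<\infty$ for all cubes $\Lambda$, then $g$ is a.e.~constant.
\item There are numbers $\kappa_M$ with $\kappa_M\to0$ as $M\to\infty$ such that for every unit cube $\Lambda$
$$
(dx\otimes\mu)\big(\{(x,\gamma)\in\Lambda\times\Gamma\,|\,\rho(x,\gamma)<ze^{-M}\}\big)\leq\kappa_M.
$$
In particular, $\rho>0$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, $0\notin\gamma$ almost surely, and for $f\geq0$ and every cube $\Lambda$
\begin{equation}\label{eq:sum}
\int_\Gamma\int_\Lambda\sum_{y\in\gamma\cup0}f(x-y)\,dx\,d\mu(\gamma)\leq(1+C|\Lambda|)\int_{\R^d}f\,dx.
\end{equation}

(i) Taking $f=|\chi|+|\nabla\chi|$, we see that for $\mu$-a.e.~$\gamma$ the $W^{1,1}$-norms of the functions $\chi(\cdot-y)$, $y\in\gamma\cup0$, on any cube $\Lambda=[-m,m]^d$ are summable. Fix such a $\gamma$ and consider the closed segments $I$ which cross $\Lambda$ in a given coordinate direction. Sobolev functions restrict to Sobolev functions on almost all segments, and $W^{1,1}(I)$ embeds into $L^\infty(I)$. So by Fubini's theorem $\sum_y\|\chi(\cdot-y)\|_{L^\infty(I)}<\infty$ for a.e.~$I$. By \eqref{eq:chi},
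$$
\|\phi(\cdot-y)\|_{L^\infty(I)}\leq2\|\chi(\cdot-y)\|_{L^\infty(I)}
$$
for all but finitely many $y$. Moreover, for a.e.~$I$ the left-hand side is finite for every $y\in\gamma\cup0$. This is clear for bounded $\phi$. For $d\geq2$ it holds because a.e.~$I$ misses $y$ and $\phi(\cdot-y)\in W^{1,1}_{loc}(\R^d\setminus\{y\})$. Hence $\operatorname{ess\,inf}_I\rho(\cdot,\gamma)>0$ for a.e.~$I$.

It follows that $\sum_n\int_I|\nabla g_n|^2<\infty$ for a.e.~$I$. Thus the oscillation of $g_n$ on $I$ tends to $0$, and $g$ is a.e.~constant on a.e.~$I$. All distributional derivatives of $g$ therefore vanish.

(ii) Let $f_M:=1\wedge(|\phi|/M)$, $M\geq1$. If $\rho(x,\gamma)<ze^{-M}$, then $\sum_{y\in\gamma\cup0}f_M(x-y)\geq1$. By \eqref{eq:sum} we can take $\kappa_M:=(1+C)\int f_M\,dx$. This tends to $0$ by dominated convergence, since $f_M\leq2|\chi|$ and $\phi$ is a.e.~finite.
\end{proof}

\begin{theorem}\label{thm:irr}
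Let $d\geq2$ or let $\phi$ be bounded, and let $\mu\in\operatorname{ex}\Gibp$. If $G_n\in\F$ converge weakly in $L^2(\mu)$ to $G$ and $\|\env G_n\|_{\mathcal H}\to0$, then $G$ is constant.
\end{theorem}

\begin{proof}
Passing to convex combinations (Mazur's lemma), we may assume that $G_n\to G$ in norm. Composing with the injective function $s\mapsto(1+e^{-s})^{-1}$, we may assume that $G_n$ and $G$ take values in $(0,1)$. Passing to a subsequence, we may assume that $G_n\to G$ a.e.~and $\sum_n\|\env G_n\|^2_{\mathcal H}<\infty$.

\emph{Step 1: $G$ does not depend on the position of an inserted particle.} By (GNZ),
$$
\int_\Gamma\sum_n\int_{\R^d}|\nabla_xG_n(\gamma\cup x)|^2\rho(x,\gamma)\,dx\,d\mu(\gamma)\leq\sum_n\|\env G_n\|_{\mathcal H}^2<\infty.
$$
If $\mu(N)=0$, then (GNZ) with $H(x,\gamma)=1_N(\gamma)$ and the positivity of $\rho$ show that $\gamma\cup x\notin N$ for a.e.~$(x,\gamma)$. Hence $G_n(\gamma\cup x)\to G(\gamma\cup x)$ a.e. We apply Lemma \ref{lem:rho}(i) to the smooth functions given by $g_n(x)=G_n(\gamma\cup x)$ for $x\notin\gamma$, and obtain
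$$
G(\gamma\cup x)=\widetilde G(\gamma):=\int_{[0,1]^d}G(\gamma\cup y)\,dy\qquad\text{for a.e.~}(x,\gamma).
$$

\emph{Step 2: $\widetilde G=G$.} As $G_n$ is a cylinder function, there is a unit cube $\Lambda_n$ so far away that $G_n(\gamma\cup x)=G_n(\gamma)$ for all $x\in\Lambda_n$ and all $\gamma$. We split the following integral according to whether $\rho<ze^{-M}$, and use Lemma \ref{lem:rho}(ii), (GNZ) and \eqref{eq:moments}:
\begin{align*}
\|\widetilde G-G_n\|_{L^1(\mu)}&=\int_\Gamma\int_{\Lambda_n}|G-G_n|(\gamma\cup x)\,dx\,d\mu(\gamma)\\
&\leq\kappa_M+\frac{e^M}{z}\int_\Gamma\langle1_{\Lambda_n},\cdot\rangle|G-G_n|\,d\mu\leq\kappa_M+\frac{Ce^M}{z}\|G-G_n\|_{L^2(\mu)}.
\end{align*}
Let $n\to\infty$ and then $M\to\infty$.

\emph{Step 3: extremality.} We now know that $G(\gamma\cup x)=G(\gamma)$ a.e. Applying (GNZ) to $H(x,\gamma)G(\gamma)$, we see that the measure $G\mu$ also satisfies the equation in (GNZ). Applying \eqref{eq:ibp} to $FG_n$ and letting $n\to\infty$, we see that it satisfies \eqref{eq:ibp}, because $\nabla_\gamma^\Gamma G_n\to0$ in $L^2(\mu)$. By linearity $(1-G)\mu$ satisfies both equations too, and temperedness is inherited from $\mu$. So with $c:=\int G\,d\mu\in(0,1)$, the measures $c^{-1}G\mu$ and $(1-c)^{-1}(1-G)\mu$ belong to $\Gibp$. Since $\mu$ is a proper convex combination of them, both equal $\mu$. Hence $G=c$.
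\end{proof}

\begin{remark}
The ergodicity result \cite[Theorem 6.1]{CFG11} starts from an extremal translation invariant Gibbs measure. For $d\geq2$ it is transferred to $\operatorname{ex}\Gibp$ by a correspondence from \cite{CK11}, which assumes in addition that $\nabla\phi$ is Lebesgue integrable away from the origin, see \cite[Remark 6.2]{CFG11}. The proof above needs neither this correspondence nor this assumption.
\end{remark}

\section{Convergence of the rescaled semigroups}\label{sec:semigroups}

Throughout this section we make the assumptions of Theorem \ref{thm:irr}. Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto $(\env\F)^\perp$, and define a symmetric nonnegative definite matrix $D$ by
\begin{equation}\label{eq:D}
D_{ij}:=2(\Pi\e_i,\Pi\e_j)_{\mathcal H},\qquad1\leq i,j\leq d.
\end{equation}
Let $\W$ be the law on $\Omega$ of the Brownian motion which starts in $0$ and has covariance $tD$ at time $t$. Its semigroup $S_t$ and its $1$-resolvent $R$ on $L^2(\R^d)$ are the Fourier multipliers $\exp(-\frac t2k\cdot Dk)$ and $(1+\frac12k\cdot Dk)^{-1}$. Let $R_\eps$ be the $1$-resolvent of $(T^\eps_t)_{t\geq0}$, so that
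\begin{equation}\label{eq:resolvent}
(R_\eps f,v)+\E_\eps(R_\eps f,v)=(f,v)
\end{equation}
for $f\in L^2(\hat\mu)$ and $v$ in the form domain. With $\|u\|_\eps^2:=\|u\|^2+\E_\eps(u,u)$ it follows that $\|R_\eps f\|_\eps\leq\|f\|$. We write $\wto$ for weak convergence.

\begin{lemma}\label{lem:resolvent}
If $\eps_n\to0$ and $f_n\wto f$ in $L^2(\hat\mu)$, where $f\in L^2(\R^d)$, then $R_{\eps_n}f_n\wto Rf$.
\end{lemma}

\begin{proof}
By the definition of the closure there are $u_n\in\mathcal C$ with $\|u_n-R_{\eps_n}f_n\|_{\eps_n}\to0$. The sequences $u_n$ and $\nabla^{\eps_n}u_n$ are bounded. So it suffices to show that $u=Rf$ whenever $u_n\wto u$ and $\nabla^{\eps_n}u_n\wto V$ along a subsequence. By \eqref{eq:resolvent},
\begin{equation}\label{eq:test}
(u_n-f_n,v_n)+(\nabla^{\eps_n}u_n,\nabla^{\eps_n}v_n)\to0\qquad\text{if }v_n\in\mathcal C\text{ and }\sup_n\|v_n\|_{\eps_n}<\infty.
\end{equation}
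For $\psi\in\mathcal D$ write $v[\psi]:=\int_{\R^d}\psi(\xi)v(\xi,\cdot)\,d\xi$. This defines bounded, hence weakly continuous, linear maps $L^2(\hat\mu)\to L^2(\mu)$ and $L^2(\R^d;\mathcal H)\to\mathcal H$. We have $u_n[\psi]\in\F$, and integration by parts in $\xi$ gives
\begin{equation}\label{eq:key}
\eps_n^{-1}\env(u_n[\psi])=(\nabla^{\eps_n}u_n)[\psi]-\sum_ju_n[\partial_j\psi]\,\e_j\ \wto\ V[\psi]-\sum_ju[\partial_j\psi]\,\e_j.
\end{equation}
Weakly convergent sequences are bounded, so $\env(u_n[\psi])\to0$ in norm. By Theorem \ref{thm:irr}, $u[\psi]$ is a constant for every $\psi\in\mathcal D$. This means that $u\in L^2(\R^d)$.

First take $v_n=\eps_n\psi\otimes F$ in \eqref{eq:test}, with $F\in\F$. Then $v_n\to0$ and $\nabla^{\eps_n}v_n\to\psi\,\env F$ in norm, and we get $(V[\psi],\env F)_{\mathcal H}=0$. Thus $\Pi V[\psi]=V[\psi]$. Since $\Pi$ annihilates the left-hand side of \eqref{eq:key}, it annihilates the limit, and so
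$$
V[\psi]=\sum_ju[\partial_j\psi]\,\Pi\e_j\qquad\text{for all }\psi\in\mathcal D.
$$
Next take $v_n=\psi\otimes1$, for which $\nabla^{\eps_n}v_n=-\sum_i(\partial_i\psi)\e_i$. We obtain
$$
(u-f,\psi)=\sum_i(V[\partial_i\psi],\e_i)_{\mathcal H}=\frac12\sum_{i,j}D_{ij}\,(u,\partial_i\partial_j\psi).
$$
So $u-\frac12\sum_{i,j}D_{ij}\partial_i\partial_ju=f$ in the sense of distributions. Taking Fourier transforms gives $u=Rf$.
\end{proof}

\begin{theorem}\label{thm:semigroups}
For $f\in L^2(\R^d)$ and $t\geq0$ we have $\|T^\eps_tf-S_tf\|\to0$ as $\eps\to0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:resolvent} and induction, $R_\eps^mf\wto R^mf$ for all $m\geq0$. The operators $R_\eps$ and $R$ are self-adjoint with spectrum in $[0,1]$. Polynomial approximation therefore gives $g(R_\eps)f\wto g(R)f$ for every continuous $g:[0,1]\to\R$. The convergence is strong, because
$$
\|g(R_\eps)f\|^2=(g^2(R_\eps)f,f)\to(g^2(R)f,f)=\|g(R)f\|^2.
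$$
For $t>0$ choose $g(r)=e^{t(1-1/r)}$, $g(0)=0$. The case $t=0$ is trivial.
\end{proof}

\section{The invariance principle for the tagged particle}\label{sec:last}

We can now prove \cite[Theorem 7.5]{CFG11}. Recall that $X^\eps=(\eps\xi_{\eps^{-2}t})_{t\geq0}$.

\begin{theorem}\label{thm:main}
Let $\phi$ satisfy \textup{(SS)}, \textup{(LR)}, \textup{(I)} and \textup{(DL$^p$)} with $p\in(d,\infty)\cap[2,\infty)$. Let $d\geq2$ or let $\phi$ be bounded, and let $\mu\in\operatorname{ex}\Gibp$. Then for every probability density $h$ on $\R^d$ and every bounded continuous $\Phi:C([0,\infty);\R^d)\to\R$,
\begin{equation}\label{eq:main}
\lim_{\eps\to0}\int_\Gamma\int_{\R^d}\big|\mathbf E_{(\xi,\gamma)}[\Phi(X^\eps)]-\W[\Phi]\big|\,h(\xi)\,d\xi\,d\mu(\gamma)=0.
\end{equation}
The same holds with $X^\eps-X^\eps_0$ in place of $X^\eps$. In particular, for the initial distribution $(h\,d\xi)\otimes\mu$, the processes $X^\eps$ converge weakly in $\mu$-measure to the Brownian motion starting in $0$ with the constant diffusion matrix \eqref{eq:D}.
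\end{theorem}

\begin{proof}
By Lemma \ref{lem:shift}, the assertion for $X^\eps-X_0^\eps$ reads
\begin{equation}\label{eq:L1}
\int_\Gamma\big|\Q_\gamma^\eps[\Phi]-\W[\Phi]\big|\,d\mu(\gamma)\to0.
\end{equation}

First let $\Phi$ be a product function. The $T_t^\eps$ are contractions, and multiplication by $f_j$ is bounded and preserves $L^2(\R^d)$. So by Theorem \ref{thm:semigroups} and induction on $m$, the right-hand side of \eqref{eq:fdd} converges in $L^2(\hat\mu)$ to the same expression with $S$ in place of $T^\eps$, which equals $\W[\Phi(\xi+\cdot)]$. The left-hand side equals $\Q^\eps_\gamma[\Phi(\xi+\cdot)]$ a.e., by Lemma \ref{lem:shift}. Hence the functions
$$
N_\eps(\xi):=\Big(\int_\Gamma\big|\Q_\gamma^\eps[\Phi(\xi+\cdot)]-\W[\Phi(\xi+\cdot)]\big|^2d\mu(\gamma)\Big)^{1/2}
$$
tend to $0$ in $L^2(\R^d)$. They have a common Lipschitz constant, since $\xi\mapsto\Phi(\xi+\omega)$ is Lipschitz uniformly in $\omega$. Therefore $N_\eps(0)\to0$, which gives \eqref{eq:L1}.

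Consequently, \eqref{eq:L1} holds on the uniformly closed linear span $\mathcal A$ of the product functions and the constants. This is a closed algebra, so it is stable under truncation, and it separates the points of $\Omega$. Now let $\Phi$ be continuous with $|\Phi|\leq1$, and let $\delta>0$. By Lemma \ref{lem:tight} there is a compact $K\subset\Omega$ whose complement has measure at most $\delta$ under $\W$ and all $\Q^\eps$. By the Stone--Weierstrass theorem there is $\Phi'\in\mathcal A$ with $|\Phi'|\leq1$ on $\Omega$ and $|\Phi-\Phi'|\leq\delta$ on $K$. Then $\Q^\eps[|\Phi-\Phi'|]$ and $\W[|\Phi-\Phi'|]$ are at most $3\delta$. So the upper limit of the integral in \eqref{eq:L1} is at most $6\delta$, and \eqref{eq:L1} holds for all bounded continuous $\Phi$.

Finally, $\mathbf E_{(\xi,\gamma)}[\Phi(X^\eps)]=\Q^\eps_\gamma[\Phi(\eps\xi+\cdot)]$ a.e., and
$$
\int_\Gamma\big|\Q^\eps_\gamma[\Phi(\eps\xi+\cdot)]-\Q_\gamma^\eps[\Phi]\big|\,d\mu(\gamma)\leq2\delta+\sup_{\omega\in K}|\Phi(\eps\xi+\omega)-\Phi(\omega)|.
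$$
The supremum is at most $2$ and tends to $0$ for each $\xi$, because $K$ is compact. Integrating against $h\,d\xi$ and letting $\eps\to0$ and then $\delta\to0$, we obtain \eqref{eq:main} from \eqref{eq:L1}.
\end{proof}

\begin{thebibliography}{BMW94}

\bibitem[AKR98]{AKR98} S.~Albeverio, Yu.~G.~Kondratiev and M.~R\"ockner, \emph{Analysis and geometry on configuration spaces: the Gibbsian case}, J. Funct. Anal. 157 (1998), 242--291.

\bibitem[BMW94]{BMW94} A.~Bourgeat, A.~Mikeli\'c and S.~Wright, \emph{Stochastic two-scale convergence in the mean and applications}, J. Reine Angew. Math. 456 (1994), 19--51.

\bibitem[CFG11]{CFG11} F.~Conrad, T.~Fattler and M.~Grothaus, \emph{An invariance principle for the tagged particle process in continuum with singular interaction potential}, arXiv:1107.2016.

\bibitem[CK11]{CK11} F.~Conrad and T.~Kuna, \emph{A note on an integration by parts formula for the generators of uniform translations on configuration space}, arXiv:1103.6001.

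\bibitem[Da87]{Da87} E.~B.~Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.

\bibitem[DeM89]{DeM89} A.~De Masi, P.~A.~Ferrari, S.~Goldstein and W.~D.~Wick, \emph{An invariance principle for reversible Markov processes. Applications to random motions in random environments}, J. Stat. Phys. 55 (1989), 787--855.

\bibitem[FaGr08]{FaGr08} T.~Fattler and M.~Grothaus, \emph{Tagged particle process in continuum with singular interactions}, arXiv:0804.4868.

\bibitem[GP85]{GP85} M.~Z.~Guo and G.~Papanicolaou, \emph{Self-diffusion of interacting Brownian particles}, in: Probabilistic Methods in Mathematical Physics (Katata/Kyoto, 1985), Academic Press, 1987, 113--151.

\bibitem[HNV18]{HNV18} M.~Heida, S.~Neukamm and M.~Varga, \emph{Stochastic unfolding and homogenization}, arXiv:1805.09546.

\bibitem[KLR03]{KLR03} Yu.~Kondratiev, E.~Lytvynov and M.~R\"ockner, \emph{Infinite interacting diffusion particles I: Equilibrium process and its scaling limit}, arXiv:math/0311444.

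\bibitem[KV86]{KV86} C.~Kipnis and S.~R.~S.~Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986), 1--19.

\bibitem[NZ79]{NZ79} X.~X.~Nguyen and H.~Zessin, \emph{Integral and differential characterizations of the Gibbs process}, Math. Nachr. 88 (1979), 105--115.

\bibitem[Os98]{Os98} H.~Osada, \emph{An invariance principle for Markov processes and Brownian particles with singular interaction}, Ann. Inst. H. Poincar\'e Probab. Statist. 34 (1998), 217--248.

\bibitem[Os16]{Os16} H.~Osada, \emph{Self-diffusion constants of non-colliding interacting Brownian motions in one spatial dimension}, arXiv:1605.04413.

\bibitem[PV81]{PV81} G.~Papanicolaou and S.~R.~S.~Varadhan, \emph{Boundary value problems with rapidly oscillating random coefficients}, in: Random Fields (Esztergom, 1979), North-Holland, 1981, 835--873.

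\bibitem[Rue70]{Rue70} D.~Ruelle, \emph{Superstable interactions in classical statistical mechanics}, Comm. Math. Phys. 18 (1970), 127--159.

\end{thebibliography}

\end{document}
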